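\documentclass[oneside,reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}_0}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Eventual regularity and singular times of Leray--Hopf solutions to the incompressible Hall-MHD system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Leray--Hopf solution of the viscous and resistive incompressible Hall-MHD system in $\R^3$ is smooth after a finite time, which we bound explicitly in terms of the initial energy. Eventual smoothness was previously known only in two space dimensions. As a consequence, the optimal time-decay rates of all derivatives hold for data of any size. We also show that the set of singular times has measure $O(\kappa)$ as the Hall coefficient $\kappa$ tends to zero, that along a subsequence the limit $\kappa\to0$ takes place in $C^\infty$ outside a set of times of dimension at most $\frac12$, and that smoothness is stable, after a short delay, under perturbations of the data which are small only in $L^2$.
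\end{abstract}

\section{Introduction}
We study finite energy solutions of the incompressible Hall-magnetohydrodynamics (Hall-MHD) system in $\R^3$:
\begin{equation}\label{main}
\begin{cases}
\partial_tu-\mu\Delta u+u\cdot\nabla u+\nabla P=B\cdot\nabla B,\\
\partial_tB-\nu\Delta B-\nabla\times(u\times B)+\kappa\nabla\times((\nabla\times B)\times B)=0,\\
\Div u=\Div B=0,\\
(u,B)|_{t=0}=(u_0,B_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$ and the pressure $P$. The viscosity $\mu$, the resistivity $\nu$ and the Hall coefficient $\kappa$ are positive constants. We write
\[
U:=(u,B),\qquad U_0:=(u_0,B_0),\qquad \E:=\|U_0\|_{L^2}^2,\qquad m:=\min\{\mu,\nu\}.
\]
The term with the factor $\kappa$ accounts for the relative motion of ions and electrons, which matters in magnetic reconnection. It makes \eqref{main} quasilinear, whereas the classical MHD system ($\kappa=0$) is semilinear.

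Let us review the results closest to ours. Global weak solutions were constructed by Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL} in the periodic case and by Chae, Degond and Liu \cite{CDL} in $\R^3$. Strong solutions exist locally in time, and globally for small data \cite{CDL,CL,Dai2}. Danchin and Tan \cite{DT} reached critical Besov spaces when $\mu=\nu$, and Zhang \cite{Z} treated $(u_0,B_0)\in H^{\frac12+\sigma}\times H^{\frac32}$, $0<\sigma<2$, for all $\mu,\nu$. Blow-up criteria are given in \cite{CL,Dai1}. The decay of the energy of weak solutions was studied by Chae and Schonbek \cite{CS}, and the decay of the derivatives of small strong solutions in \cite{CS,Z}. For solutions depending on two space variables, Chae and Wolf \cite{CW} proved partial regularity, and Jung and Shin \cite{JS} recently proved that all Leray--Hopf solutions become smooth in finite time. Both papers leave the three-dimensional case open. We use the same class of solutions as \cite{JS}.

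\begin{definition}\label{def}
Let $U_0\in L^2(\R^3)$ be divergence free. A \emph{weak solution} of \eqref{main} is a distributional solution $U\in L^\infty(0,\infty;L^2)$, weakly continuous in $L^2$, with $\nabla U\in L^2(0,\infty;L^2)$ and $U(0)=U_0$. It is a \emph{Leray--Hopf solution} if
\begin{equation}\label{EI}
\|U(t)\|_{L^2}^2+2\int_{t'}^t\big(\mu\|\nabla u\|_{L^2}^2+\nu\|\nabla B\|_{L^2}^2\big)d\tau\le\|U(t')\|_{L^2}^2\quad\text{for all }t\ge t'
\end{equation}
holds for $t'=0$ and for almost every $t'>0$. Such times $t'$ are called \emph{admissible}. A time $t>0$ is \emph{regular} if it lies in an open interval $I$ such that $U\in L^\infty(I;H^k)$ for all $k$. The equations then give $U\in C^\infty(I;H^k)$ for all $k$. The remaining positive times form the \emph{singular set} $\Sigma$.
\end{definition}

For the Navier--Stokes equations, Leray \cite{L} showed that $\Sigma$ is bounded and has measure zero, and his argument extends to the MHD system. The critical space $\dot H^{\frac12}$ lies between the spaces $L^2$ and $\dot H^1$ controlled by \eqref{EI}, so a strong solution can be started from $U(t')$ for almost every $t'$. This argument is not available for \eqref{main}. The leading part of the magnetic equation,
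\begin{equation}\label{emhd}
\partial_tB-\nu\Delta B+\kappa\nabla\times((\nabla\times B)\times B)=0,
\end{equation}
is preserved by $B\mapsto B(\lambda^2t,\lambda x)$. Its critical space $\dot H^{\frac32}$ is half a derivative above the dissipation, and \eqref{EI} does not provide a single time at which $B$ belongs to it.

We get around this by freezing the weight of the critical norm above a frequency $N>0$. Set
\begin{equation}\label{XN}
w(\rho):=\rho+\kappa^2\rho^3,\qquad \|U\|_{X_N}^2:=\int_{\R^3}w\big(\min\{|\xi|,N\}\big)|\widehat U(\xi)|^2d\xi .
\end{equation}
As $N\to\infty$, $\|U\|_{X_N}^2$ increases to $\|U\|^2_{\dot H^{1/2}}+\kappa^2\|U\|_{\dot H^{3/2}}^2$. On the other hand $\|U\|_{X_N}^2\le w(N)\|U\|_{L^2}^2$, so every datum is small in $X_N$ when $N$ is small. Our main result reads as follows.

\begin{thm}\label{thm1}
There are absolute constants $c_0,C_*>0$ with the following property. Every Leray--Hopf solution $U$ of \eqref{main} is regular at all times $t>T_*$, where
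\begin{equation}\label{Tstar}
T_*:=C_*\big(m^{-5}\E^2+m^{-\frac73}\kappa^{\frac43}\E^{\frac23}\big).
\end{equation}
More precisely, if $\|U_0\|_{X_N}\le c_0m$ for some $N>0$, then all times $t>(mN^2)^{-1}$ are regular.

If also $U_0\in\dot B^{-\gamma}_{2,\infty}(\R^3)$ with $0\le\gamma\le\frac52$, then for each $s\ge0$ there is a constant $K$ such that
\begin{equation}\label{decay}
\|\Lambda^sU(t)\|_{L^2}\le Kt^{-\frac{s+\gamma}2}\quad\text{for all }t\ge2T_*+2.
\end{equation}
\end{thm}

\begin{rem}
In three dimensions, the best earlier result known to us is \cite[Theorem 1.2]{JS}. It constructs particular Leray--Hopf solutions for which the combination $B+\kappa\nabla\times u$ is eventually bounded in $L^2$, or in $H^2$ if $\mu=\nu$. It does not give the smoothness of $u$ or $B$. The rates \eqref{decay} are those of the heat equation. They were obtained in \cite[Theorem 1.3]{Z} for small data in $H^{\frac12+\sigma}\times H^{\frac32}$.
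\end{rem}

\begin{rem}
If $\|U_0\|_{\dot H^{1/2}}\le c_0m/2$, the theorem gives smoothness for $t>4c_0^{-2}m^{-3}\kappa^2\|U_0\|_{\dot H^{1/2}}^2$, with no further hypothesis on the current $\nabla\times B_0$. Indeed, $\|U_0\|_{X_N}^2\le(1+\kappa^2N^2)\|U_0\|_{\dot H^{1/2}}^2$.
\end{rem}

\begin{rem}
Our starting point is the method by which Zhang \cite{Z} reached $B_0\in H^{\frac32}$. By a cancellation already used in \cite{CDL}, the Hall term enters a frequency-localized energy estimate only through a commutator. No bound on $\|B\|_{L^\infty}$ is then needed, and the estimate closes at the critical index by a continuity argument. This cannot be done block by block for a weak solution, since the sum over the blocks may diverge. We apply it instead to the total energy above a given frequency, which obeys an inequality thanks to \eqref{EI}. This propagates smallness in $X_N$. We then show that smallness passes from the frequency $4^{k-1}N$ to the frequency $4^kN$ after a delay $8^{-k}(mN^2)^{-1}$, and these delays are summable.

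Several ingredients have precedents. Littlewood--Paley bounds for the energy flux are in \cite{CCFS}, and a recursion on high-frequency energies was used in \cite{BMR} for the hyperdissipative Navier--Stokes equations. Regularity criteria in terms of low modes appear in \cite{ChS,Dai1}. Eventual regularity by passing from large to small scales is known for the supercritical quasi-geostrophic equation \cite{Si,K}. There it rests on a maximum principle, which is not available for \eqref{main}.
\end{rem}

The same mechanism gives information before the time $T_*$. The next theorem says that the Leray--Scheffer bound on singular times \cite{L,Sch} holds for \eqref{main} down to the time scale $\kappa^2/m$.

\begin{thm}\label{thm2}
There are absolute constants $c_1,C>0$ such that the following holds for every Leray--Hopf solution of \eqref{main}. A time $t_0$ is regular if, for some $h\in(0,t_0)$,
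\begin{equation}\label{crit}
\Big(\frac1{(mh)^{1/2}}+\frac{\kappa^2}{(mh)^{3/2}}\Big)\int_{t_0-h}^{t_0}\|\nabla U\|_{L^2}^2d\tau<c_1m .
\end{equation}
For every $h\ge\kappa^2/m$, the set $\Sigma$ can be covered by at most $1+Cm^{-\frac52}\E h^{-\frac12}$ intervals of length $h$. Its Lebesgue measure satisfies
\begin{equation}\label{meas}
|\Sigma|\le C\big(m^{-3}\kappa\,\E+m^{-\frac73}\kappa^{\frac43}\E^{\frac23}\big).
\end{equation}
\end{thm}

\begin{rem}
We do not prove that $|\Sigma|=0$ for fixed $\kappa>0$. The space-time partial regularity problem of \cite{CW} also remains open.
\end{rem}

Our estimates are uniform in $\kappa$, and they hold for the Friedrichs approximations \eqref{fried} as well. They therefore pass to weak limits, whether or not the limit satisfies \eqref{EI} for $t'>0$.

\begin{thm}\label{thm3}
Fix $\mu,\nu>0$ and a divergence-free $U_0\in L^2(\R^3)$, and let $0<\kappa_n\to\kappa\in[0,\infty)$. Let $U_n$ be either a Leray--Hopf solution or the $n$-th Friedrichs approximation of \eqref{main}, with Hall coefficient $\kappa_n$ and datum $U_0$. Then there are a subsequence, a weak solution $U$ with Hall coefficient $\kappa$ satisfying \eqref{EI} for $t'=0$, and a set $F\subset(0,T_*]$, closed in $(0,\infty)$, such that
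\[
U_n\to U\quad\text{in }L^2_{\rm loc}([0,\infty)\times\R^3)\text{ and in }C^\infty_{\rm loc}\big(((0,\infty)\setminus F)\times\R^3\big).
\]
All positive times outside $F$ are regular for $U$, and $F$ obeys the covering and measure bounds of Theorem \ref{thm2}. If $\kappa=0$, the upper box dimension of $F$ is at most $\frac12$.
\end{thm}

In particular, every finite energy datum has a global weak solution which is smooth for $t>T_*$. Our last result concerns perturbations of large strong solutions. Here $\kappa\|B\|_{L^\infty}$ need not be small at any time, and the commutator structure is again essential.

\begin{thm}\label{thm4}
Let $\bar U=(\bar u,\bar B)\in C([0,T];L^2)\cap C((0,T];H^\infty)$ solve \eqref{main}, with $\nabla\bar U\in L^2(0,T;L^3)$ and $\nabla\bar B\in L^4(0,T;L^6)$. For each $t_*\in(0,T)$ there is $\delta>0$ such that every Leray--Hopf solution with $\|U_0-\bar U(0)\|_{L^2}\le\delta$ is regular on $(t_*,T)$. If $\bar U\in L^\infty(0,T;H^3)$, one can take $\delta=ct_*^{3/4}$ with $c>0$ independent of $t_*$.
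\end{thm}

\begin{rem}
The solutions of \cite[Theorem 1.1]{Z} satisfy the hypotheses of the first assertion. If $T$ exceeds the time \eqref{Tstar} of the perturbed datum, the perturbed solutions are smooth on all of $(t_*,\infty)$.
\end{rem}

Section \ref{sec2} contains the tools, including the estimate of the energy flux. Theorems \ref{thm1}--\ref{thm4} are proved in Sections \ref{sec3}--\ref{sec6}, in this order.

\medskip
\noindent\textbf{Notation:} Unless stated otherwise, $C$ denotes an absolute constant and $C_s$ a constant depending only on $s$. We write $(\cdot,\cdot)$ for the $L^2$ inner product, $[A_1,A_2]=A_1A_2-A_2A_1$, $\Lambda=(-\Delta)^{1/2}$ and $H^\infty=\bigcap_kH^k$. The Fourier transform is unitary, and the spectrum of $f$ is the support of $\widehat f$. A pair of vector fields $V=(V^u,V^B)$ is called divergence free if both components are. We set $\D V:=(\mu V^u,\nu V^B)$ and denote the Leray projector by $\mathcal P$.

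\section{Preliminaries}\label{sec2}
Fix a smooth radial function $\chi:\R^3\to[0,1]$, nonincreasing in $|\xi|$, with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. For $\rho>0$, let $S_\rho$ be the Fourier multiplier with symbol $\chi(\xi/\rho)$. These operators are self-adjoint and uniformly bounded on every $L^p$. The energy above the frequency $\rho$ is
\[
E_\rho[U]:=\big((\Id-S_\rho)U,U\big)=\int_{\R^3}\big(1-\chi(\xi/\rho)\big)|\widehat U(\xi)|^2d\xi .
\]
For $\rho\le\rho'$, Plancherel's theorem gives
\begin{equation}\label{E1}
\|(\Id-S_\rho)U\|_{L^2}^2\le E_\rho[U],\qquad\|(S_{\rho'}-S_\rho)U\|_{L^2}^2\le E_\rho[U],
\end{equation}
\begin{equation}\label{E2}
E_{\rho'}[U]\le E_\rho[U]\le\|U\|_{L^2}^2,\qquad\rho^2E_\rho[U]\le E_\rho[\nabla U]\le\|\nabla U\|_{L^2}^2 .
\end{equation}
The norm of $\dot B^{-\gamma}_{2,\infty}$ is $\sup_{j\in\mathbb Z}2^{-j\gamma}\|(S_{2^{j+1}}-S_{2^j})f\|_{L^2}$. We only use that $\sup_{\rho>0}\rho^{-\gamma}\|S_\rho f\|_{L^2}<\infty$ for $f\in L^2\cap\dot B^{-\gamma}_{2,\infty}$ and $\gamma\ge0$. We also note that $\rho(1+\kappa\rho)^2\le2w(\rho)$.

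\begin{lem}[{\cite[Lemmas 2.1 and 2.97]{BCD}}]\label{bern}
If the spectrum of $f$ lies in $\{|\xi|\le\rho\}$ and $1\le p\le q\le\infty$, then
\[
\|\nabla^kf\|_{L^q}\le C^{k+1}\rho^{k+3(\frac1p-\frac1q)}\|f\|_{L^p}.
\]
If $f$ is bounded and Lipschitz and $g\in L^2$, then
\begin{equation}\label{comm}
\|[S_\rho,f]g\|_{L^2}\le C\rho^{-1}\|\nabla f\|_{L^\infty}\|g\|_{L^2}.
\end{equation}
\end{lem}

For a divergence-free field $b\in H^1$ we have
\begin{equation}\label{lor}
(\nabla\times b)\times b=\Div(b\otimes b)-\tfrac12\nabla|b|^2 .
\end{equation}
Hence a weak solution satisfies
\begin{equation}\label{abs}
\partial_tU-\D\Delta U+\N(U)=0,
\end{equation}
where
\[
\N(U):=\big(\mathcal P\Div(u\otimes u-B\otimes B),\ -\nabla\times(u\times B)+\kappa\nabla\times\Div(B\otimes B)\big).
\]
Since $L^1\subset H^{-2}$, we have $\partial_tU\in L^\infty(0,\infty;H^{-4})$. Thus $S_\rho U$ is Lipschitz in time with values in each $H^k$.

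\begin{lem}\label{low}
For a weak solution, $\rho>0$, $0\le t'\le t$ and $j\in\{0,1\}$,
\[
\|\nabla^jS_\rho U(t)\|_{L^2}\le\|\nabla^jS_\rho U(t')\|_{L^2}+C\rho^j(1+\kappa\rho)\int_{t'}^t\min\big\{\rho^{\frac52}\|U\|_{L^2}^2,\ \rho^{\frac12}\|\nabla U\|_{L^2}^2\big\}d\tau .
\]
\end{lem}
\begin{proof}
Apply $\nabla^jS_\rho$ to \eqref{abs} and use Duhamel's formula. The heat semigroups and $\mathcal P$ are contractions of $L^2$. The source is estimated by Lemma \ref{bern}, together with either $\|U\otimes U\|_{L^1}\le C\|U\|_{L^2}^2$ or $\|\nabla(U\otimes U)\|_{L^{3/2}}\le C\|U\|_{L^6}\|\nabla U\|_{L^2}\le C\|\nabla U\|_{L^2}^2$.
\end{proof}

Let $V_1,V_2,V_3\in H^1$ be divergence-free pairs, at least one of which is in $H^\infty$. Define $\T:=\T_0+\kappa\T_H$ by
\begin{align*}
\T_0(V_1,V_2,V_3)&:=\sum_{i=1}^3\big(A_i(V_1)\partial_iV_2,V_3\big),\qquad A_i(V):=\begin{pmatrix}V^u_i\Id&-V^B_i\Id\\-V^B_i\Id&V^u_i\Id\end{pmatrix},\\
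\T_H(V_1,V_2,V_3)&:=-\big(V_1^B\times(\nabla\times V_2^B),\nabla\times V_3^B\big).
\end{align*}
For divergence-free $U\in H^1$ and $\Phi\in H^\infty$, the pairing of $\N(U)$ with $\Phi$ equals $\T(U,U,\Phi)$. The matrices $A_i(V_1)$ are symmetric and $\sum_i\partial_iA_i(V_1)=0$. Therefore $\T_0$, like $\T_H$, is antisymmetric in its last two arguments:
\begin{equation}\label{skew}
\T(V_1,V_2,V_3)=-\T(V_1,V_3,V_2).
\end{equation}
The following bound for the energy flux is the basis of all our results. It involves the low frequencies only through their gradient, and the high frequencies only through their energy.

\begin{lem}\label{flux}
There is an absolute constant $C_1$ such that, for all divergence-free $U\in H^1$ and all $\rho>0$,
\[
2|\T(U,U,S_\rho U)|\le C_1(1+\kappa\rho)\|\nabla S_\rho U\|_{L^\infty}E_{\rho/4}[U].
\]
\end{lem}
\begin{proof}
Write $S=S_\rho$, $V=S_{\rho/4}U$, $W=U-V$ and $\ell=\|\nabla SU\|_{L^\infty}$. The spectrum of $V$ lies in $\{|\xi|\le\rho/2\}$. Hence $SU=V+SW$ and $V=S_{\rho/4}SU$, so that $\|\nabla V\|_{L^\infty}\le C\ell$. We split
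\[
\T(U,U,SU)=\T(V,U,SU)+\T(W,V,SU)+\T(W,W,SU)=:I_1+I_2+I_3 .
\]
By \eqref{E1}, it suffices to bound each term by $C(1+\kappa\rho)\ell\|W\|_{L^2}^2$.

Expanding $I_1$ and using \eqref{skew}, we get
\[
I_1=-\T(V,V,(\Id-S)W)+\T(V,W,SW).
\]
The first term vanishes. Indeed, the expressions quadratic in $V$ have spectrum in $\{|\xi|\le\rho\}$, where the Fourier transform of $(\Id-S)W$ is zero. Products of $V$ with $SW$ or its derivatives have spectrum in $\{|\xi|\le\frac52\rho\}$. So in the second term we may replace $W$ by $\widetilde W:=S_{4\rho}W$, noting that $S\widetilde W=SW$. By \eqref{skew} and the self-adjointness of $S$,
\begin{align*}
2I_1&=\T(V,\widetilde W,S\widetilde W)-\T(V,S\widetilde W,\widetilde W)\\
&=\sum_{i=1}^3\big([S,A_i(V)]\partial_i\widetilde W,\widetilde W\big)-\kappa\big([S,V^B\times](\nabla\times\widetilde W^B),\nabla\times\widetilde W^B\big).
\end{align*}
Since $\|\nabla\widetilde W\|_{L^2}\le8\rho\|W\|_{L^2}$, the bound for $I_1$ follows from \eqref{comm}.

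Next, $\T(W,V,V)=0$, and so
\[
|I_2|=|\T(W,V,SW)|\le C\|W\|_{L^2}\|\nabla V\|_{L^\infty}\big(\|SW\|_{L^2}+\kappa\|\nabla SW\|_{L^2}\big)\le C(1+\kappa\rho)\ell\|W\|_{L^2}^2 .
\]
Finally, $|\T_0(W,W,SU)|=|\T_0(W,SU,W)|\le C\ell\|W\|_{L^2}^2$. By \eqref{lor} and Lemma \ref{bern},
\[
|\T_H(W,W,SU)|=\Big|\int_{\R^3}W^B\otimes W^B:\nabla(\nabla\times SB)\,dx\Big|\le C\rho\,\ell\|W\|_{L^2}^2 .
\]
This gives the bound for $I_3$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}
The function $m^{-1}U(t/m,x)$ solves \eqref{main} with coefficients $\mu/m$, $\nu/m$ and $\kappa$, and all our statements are consistent with this change of variables. So \emph{from now on we assume $m=1$}. We also assume $\E>0$, since otherwise $U=0$. For a Leray--Hopf solution $U$, we set
\[
E_\rho(t):=E_\rho[U(t)],\qquad G_\rho(t):=\rho^{-2}(1+\kappa\rho)\|\nabla S_\rho U(t)\|_{L^\infty}.
\]
The proof has four steps.

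\medskip
\noindent\textbf{First step: Energy inequality for the high frequencies}

\begin{prop}\label{p1}
For every $\rho>0$, every admissible $t'$ and every $t\ge t'$,
\begin{equation}\label{HE}
E_\rho(t)+2\rho^2\int_{t'}^tE_\rho\,d\tau\le E_\rho(t')+C_1\rho^2\int_{t'}^tG_\rho E_{\rho/4}\,d\tau .
\end{equation}
\end{prop}
\begin{proof}
We have $(S_\rho U,U)=(S_\rho S_{2\rho}U,S_{2\rho}U)$, and $S_{2\rho}U$ is Lipschitz in time with values in $L^2$. We may therefore differentiate this quantity, and \eqref{abs} gives the identity
\begin{equation}\label{LE}
(S_\rho U,U)(t)+2\int_{t'}^t(S_\rho\nabla U,\D\nabla U)d\tau=(S_\rho U,U)(t')-2\int_{t'}^t\T(U,U,S_\rho U)d\tau .
\end{equation}
Subtracting it from \eqref{EI}, we find
\[
E_\rho(t)+2\int_{t'}^t\big(\mu E_\rho[\nabla u]+\nu E_\rho[\nabla B]\big)d\tau\le E_\rho(t')+2\int_{t'}^t\T(U,U,S_\rho U)d\tau .
\]
Now use $\mu,\nu\ge1$, \eqref{E2} and Lemma \ref{flux}, which applies at almost every time.
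\end{proof}

\noindent\textbf{Second step: From one frequency to all higher frequencies}

\begin{prop}\label{p2}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $N>0$, $a\ge0$, $b\ge a+N^{-2}$ and $M:=\sup_{[a,b]}E_N$. Assume that
\begin{equation}\label{hyp}
\sup_{[a,b]}G_N\le\varepsilon_0\qquad\text{and}\qquad w(N)M\le\varepsilon_0^2 .
\end{equation}
Then, for all $s\ge0$,
\begin{equation}\label{high}
\|\Lambda^s(\Id-S_N)U(t)\|_{L^2}\le C_sN^sM^{\frac12}\quad\text{for all }t\in[a+N^{-2},b].
\end{equation}
In particular, all times in $(a+N^{-2},b)$ are regular.
\end{prop}
\begin{proof}
For integers $k\ge0$, put
\[
N_k:=4^kN,\qquad h_k:=8^{-k}N^{-2},\qquad a_k:=a+\sum_{j=1}^kh_j,\qquad M_k:=2^{-k(k-1)/2}M .
\]
Note that $a_k<a+N^{-2}$. We prove by induction that
\begin{equation}\label{ind}
E_{N_k}(t)\le M_k\quad\text{for all }t\in[a_k,b].
\end{equation}
For $k=0$ this is the definition of $M$. Let $k\ge1$ and assume \eqref{ind} for the indices $0,\dots,k-1$. On $[a_{k-1},b]$, Lemma \ref{bern} and \eqref{E1} give
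\[
\|\nabla(S_{N_k}-S_N)U\|_{L^\infty}\le C\sum_{j=1}^kN_j^{\frac52}E_{N_{j-1}}^{\frac12}\le CN^{\frac52}M^{\frac12}\sum_{j=1}^\infty32^j\,2^{-(j-1)(j-2)/4}.
\]
The series converges. Since $1+\kappa N_k\le4^k(1+\kappa N)$, we obtain on $[a_{k-1},b]$
\[
G_{N_k}\le4^{-k}\big(G_N+C(1+\kappa N)N^{\frac12}M^{\frac12}\big)\le C_24^{-k}\varepsilon_0,
\]
where $C_2$ is absolute and, in particular, independent of $k$. We fix $\varepsilon_0:=(C_1C_2)^{-1}$.

Let $t\in[a_k,b]$, so that $[t-h_k,t]\subset[a_{k-1},b]$. Apply \eqref{HE} with $\rho=N_k$ and an admissible $t'\in(t-h_k,t)$. As $N_k^2h_k=2^k$, we get
\begin{equation}\label{step}
E_{N_k}(t)+2N_k^2\int_{t'}^tE_{N_k}d\tau\le E_{N_k}(t')+2^{-k}M_{k-1}.
\end{equation}
By \eqref{E2}, $E_{N_k}(t')\le E_{N_{k-1}}(t')\le M_{k-1}$, so the right-hand side is at most $2M_{k-1}$. Letting $t'\downarrow t-h_k$ through admissible times, we deduce
\[
\frac1{h_k}\int_{t-h_k}^tE_{N_k}d\tau\le\frac{M_{k-1}}{N_k^2h_k}=2^{-k}M_{k-1}.
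\]
Now drop the integral in \eqref{step} and average over $t'\in(t-h_k,t)$. This yields
\[
E_{N_k}(t)\le2^{1-k}M_{k-1}=M_k,
\]
and \eqref{ind} is proved. For $t\in[a+N^{-2},b]$ it holds for all $k$ at once. Hence
\[
\|\Lambda^s(\Id-S_N)U(t)\|_{L^2}\le\sum_{j=1}^\infty\|\Lambda^s(S_{N_j}-S_{N_{j-1}})U(t)\|_{L^2}\le\sum_{j=1}^\infty(2N_j)^sM_{j-1}^{\frac12}\le C_sN^sM^{\frac12}.
\]
The last assertion follows because $\|\Lambda^sS_NU\|_{L^2}\le(2N)^s\|U\|_{L^2}$.
\end{proof}

\noindent\textbf{Third step: Uniform bound for the truncated critical norm}

\begin{prop}\label{p3}
There is an absolute constant $c_0>0$ such that, if $\|U_0\|_{X_N}\le c_0$, then for all $t\ge0$,
\[
\|U(t)\|_{X_N}^2\le8\|U_0\|_{X_N}^2,\qquad G_N(t)\le\varepsilon_0,\qquad w(N)E_N(t)\le\varepsilon_0^2 .
\]
\end{prop}
\begin{proof}
Define the bounded functions
\[
Y(t):=\int_0^Nw'(\rho)E_\rho(t)d\rho,\qquad Z(t):=\int_0^Nw'(\rho)\rho^2E_\rho(t)d\rho,\qquad G(t):=\sup_{0<\rho\le N}G_\rho(t).
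\]
The function $1-\chi(\xi/\rho)$ equals $1$ for $\rho\le|\xi|/2$ and $0$ for $\rho\ge|\xi|$. Hence $Y=\int\omega(\xi)|\widehat U|^2d\xi$ with
\[
w\big(\min\{|\xi|/2,N\}\big)\le\omega(\xi)\le w\big(\min\{|\xi|,N\}\big).
\]
Together with $w(2\rho)\le8w(\rho)$ and \eqref{E2}, this shows that
\begin{equation}\label{Y}
w(N)E_N\le Y\le\|U\|_{X_N}^2\le8Y .
\end{equation}
Let $\rho\le N$. Since $r\mapsto r^4/w(r)$ is increasing, the Cauchy--Schwarz inequality gives
\[
\|\nabla S_\rho U\|_{L^\infty}^2\le C\Big(\int_{|\xi|\le2\rho}|\xi||\widehat U|d\xi\Big)^2\le CY\int_{|\xi|\le2\rho}\frac{|\xi|^2d\xi}{w(|\xi|/2)}\le C\frac{\rho^5}{w(\rho)}Y .
\]
Therefore
\begin{equation}\label{GY}
G(t)\le C_3Y(t)^{\frac12}
\end{equation}
with an absolute constant $C_3\ge1$. Here it matters that Lemma \ref{flux} involves a gradient. The corresponding bound for $\kappa\|S_\rho B\|_{L^\infty}$ would lose a logarithmic factor.

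Multiply \eqref{HE}, with $t'=0$, by $w'(\rho)$ and integrate over $(0,N)$. Since $w'(4\rho)\le16w'(\rho)$, we have $\int_0^Nw'(\rho)\rho^2E_{\rho/4}\,d\rho\le4^5Z$. We arrive at
\begin{equation}\label{YZ}
Y(t)+2\int_0^tZ\,d\tau\le Y(0)+4^5C_1\int_0^tGZ\,d\tau .
\end{equation}
The function $Y$ is not known to be continuous, but $G$ is, because Lemma \ref{bern} gives
\[
|G(t)-G(t')|\le CN^{\frac12}(1+\kappa N)\|S_{2N}(U(t)-U(t'))\|_{L^2}.
\]
Let $\delta_0:=\min\{\varepsilon_0,4^{-5}C_1^{-1}\}$ and $c_0:=\delta_0/(2C_3)$. Then $G(0)\le\delta_0/2$, so that
\[
T':=\sup\{t\ge0:\ G\le\delta_0\text{ on }[0,t]\}>0 .
\]
For $t<T'$, \eqref{YZ} gives $Y(t)\le Y(0)\le c_0^2$, and then \eqref{GY} gives $G(t)\le\delta_0/2$. By continuity, $T'=\infty$. The proposition now follows from \eqref{Y}.
\end{proof}

\noindent\textbf{Fourth step: Eventual regularity and time-decay rates}

\smallskip
If $\|U_0\|_{X_N}\le c_0$, Proposition \ref{p3} shows that \eqref{hyp} holds on every interval. By Proposition \ref{p2}, all times $t>N^{-2}$ are regular. The definition \eqref{Tstar} gives
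\begin{equation}\label{Cstar}
w(T_*^{-1/2})\E\le C_*^{-\frac12}+C_*^{-\frac32}.
\end{equation}
We fix $C_*$ so large that the right-hand side is less than $\min\{c_0^2,c_1\}$, where $c_1$ is the constant of Proposition \ref{p4} below. Then $\|U_0\|_{X_N}\le c_0$ for all $N\le T_*^{-1/2}$, and all times $t>T_*$ are regular.

It remains to prove \eqref{decay}. In the rest of this section, $K$ may depend on $U_0$, $\gamma$ and the coefficients. Let $t\ge2T_*+2$ and apply Propositions \ref{p3} and \ref{p2} with $N=(2/t)^{1/2}$ and $[a,b]=[t/2,t]$. We obtain
\[
\|\Lambda^sU(t)\|_{L^2}\le C_st^{-\frac s2}\sup_{[t/2,t]}\|U\|_{L^2}.
\]
So it suffices to show that $e(t):=\|U(t)\|_{L^2}^2$ satisfies $e(t)\le K(1+t)^{-\gamma}$. For this we use the Fourier splitting method of Schonbek and Wiegner \cite{S,W}.

For $t\ge T_*+1$ the solution is smooth and $e'\le-2\|\nabla U\|_{L^2}^2$. By \eqref{E1} and \eqref{E2}, $e\le2\|S_\rho U\|_{L^2}^2+2\rho^{-2}\|\nabla U\|_{L^2}^2$. Hence
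\[
e'+\rho^2e\le2\rho^2\|S_\rho U\|_{L^2}^2 .
\]
We take $\rho^2=3/t$ and use Lemma \ref{low} with $t'=0$ and $j=0$. The result is
\[
(t^3e)'\le Kt^2\Big(t^{-\gamma}+t^{-\frac52}\Big(\int_0^te\,d\tau\Big)^2\Big),\qquad t\ge T_*+1 .
\]
Consequently, a bound $e\le K(1+t)^{-\beta}$ with $0\le\beta<1$ implies the same bound with the exponent $\min\{\gamma,\frac12+2\beta\}$. Starting from $\beta=0$, two applications give the exponent $\min\{\gamma,\frac32\}$. If $\gamma>\frac32$, then $e$ is integrable, and one more integration gives the exponent $\min\{\gamma,\frac52\}=\gamma$. Theorem \ref{thm1} is proved.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}
We first derive \eqref{hyp} from the smallness of the dissipation, and then count the intervals on which this smallness fails.

\subsection{A regularity criterion in terms of the dissipation}
\begin{prop}\label{p4}
There is an absolute constant $c_1>0$ with the following property. Let $0<h<t_0$ and $D:=\int_{t_0-h}^{t_0}\|\nabla U\|_{L^2}^2d\tau$. If $w(h^{-1/2})D<c_1$, then
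\begin{equation}\label{quant}
\|\Lambda^sU(t_0)\|_{L^2}\le C_sh^{-\frac s2}D^{\frac12}\quad\text{for all }s\ge1,
\end{equation}
and $t_0$ is a regular time.
\end{prop}
\begin{proof}
Let $N:=(2/h)^{1/2}$ and $\theta:=(w(N)D)^{1/2}$, so that $\theta^2\le3c_1$. There is an admissible time $a\in(t_0-h,t_0-\frac h2)$ with
\[
\|\nabla U(a)\|_{L^2}^2\le2D/h=N^2D .
\]
Let $t\in[a,t_0]$. If $c_1$ is small enough, Lemma \ref{low} with $j=1$ gives
\begin{equation}\label{lowH1}
\|\nabla S_NU(t)\|_{L^2}\le ND^{\frac12}+CN^{\frac32}(1+\kappa N)D\le(1+C\theta)ND^{\frac12}\le2ND^{\frac12}.
\end{equation}
By Lemma \ref{bern}, it follows that $G_N(t)\le C(1+\kappa N)N^{\frac12}D^{\frac12}\le C\theta$. Inserting this in \eqref{HE} and using \eqref{E2}, we get, again for small $c_1$,
\[
E_N(t)\le N^{-2}\|\nabla U(a)\|_{L^2}^2+C\theta\int_a^t\|\nabla U\|_{L^2}^2d\tau\le(1+C\theta)D\le2D .
\]
Thus $w(N)E_N\le2\theta^2$ on $[a,t_0]$. After decreasing $c_1$ once more, \eqref{hyp} holds on this interval. Since $t_0\ge a+N^{-2}$, \eqref{high} and \eqref{lowH1} yield \eqref{quant}.

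For fixed $h$, the quantity $D$ is continuous in $t_0$. The hypothesis, and hence \eqref{quant}, therefore holds at all nearby times. So $t_0$ is regular.
\end{proof}
This proves the criterion \eqref{crit}.

\subsection{Size of the singular set}
For later use, we state the covering argument for a general measure and allow $\kappa=0$.

\begin{lem}\label{cover}
Let $\kappa\ge0$, and let $\pi$ be a positive Borel measure on $(0,\infty)$ of mass at most $\E/2$. Define
\[
F(\pi):=\big\{t>0:\ w(h^{-1/2})\,\pi([t-h,t])\ge c_1\text{ for all }h\in(0,t)\big\}.
\]
Then $F(\pi)\subset(0,T_*]$. For every positive $h\ge\kappa^2$, the set $F(\pi)$ is covered by at most $1+C\E h^{-\frac12}$ intervals of length $h$. Moreover, $|F(\pi)|\le C(\kappa\E+\kappa^{\frac43}\E^{\frac23})$.
\end{lem}
\begin{proof}
If $t>T_*$, the choice $h=T_*$ and \eqref{Cstar} show that $t\notin F(\pi)$.

Let $h\ge\kappa^2$, so that $w(h^{-1/2})\le2h^{-1/2}$, and put $I_j:=(jh,(j+1)h]$ for $j\ge0$. If $j\ge1$ and $I_j$ meets $F(\pi)$, then $\pi(I_{j-1}\cup I_j)\ge\frac12c_1h^{1/2}$. Summing over these indices, we see that there are at most $2c_1^{-1}\E h^{-1/2}$ of them. Adding $I_0$ gives the covering.

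If $\kappa=0$, letting $h\to0$ gives $|F(\pi)|=0$. If $0<\kappa\le\E$, the choice $h=\kappa^2$ gives $|F(\pi)|\le\kappa^2+C\kappa\E\le C\kappa\E$. If $\kappa>\E$, then $|F(\pi)|\le T_*\le2C_*\kappa^{\frac43}\E^{\frac23}$.
\end{proof}

For a Leray--Hopf solution, the measure $\pi=\|\nabla U(t)\|_{L^2}^2dt$ has mass at most $\E/2$ by \eqref{EI}. Proposition \ref{p4} says that $\Sigma\subset F(\pi)$. Theorem \ref{thm2} follows.\qed

\section{Proof of Theorem \ref{thm3}}\label{sec5}
Let $\mathcal J_n$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\xi|\le n\}}$. The $n$-th Friedrichs approximation is the solution of
\begin{equation}\label{fried}
\partial_tU_n-\D\Delta U_n+\mathcal J_n\N(U_n)=0,\qquad U_n=\mathcal J_nU_n,\qquad U_n(0)=\mathcal J_nU_0 .
\end{equation}
This is an ordinary differential equation with a locally Lipschitz vector field in the space of divergence-free $L^2$ pairs with spectrum in $\{|\xi|\le n\}$. By \eqref{skew}, its solution satisfies \eqref{EI} with equality for all $t'$, so it is global.

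The proofs of Propositions \ref{p1}, \ref{p2} and \ref{p4} use the equation only through \eqref{EI}, \eqref{LE} and Lemma \ref{low}. The identity \eqref{LE} holds for \eqref{fried} because $\mathcal J_nS_\rho U_n=S_\rho U_n$. Lemma \ref{low} holds because $\mathcal J_n$ is a contraction of $L^2$ which commutes with $\nabla S_\rho$. So Proposition \ref{p4} applies to both kinds of $U_n$, with $w$ replaced by $w_n(\rho):=\rho+\kappa_n^2\rho^3$.

The sequences $U_n$, $\nabla U_n$ and $\partial_tU_n$ are bounded in $L^\infty(0,\infty;L^2)$, $L^2(0,\infty;L^2)$ and $L^\infty(0,\infty;H^{-4})$, respectively. By the Aubin--Lions lemma, a subsequence converges to some $U$ in $L^2_{\rm loc}([0,\infty)\times\R^3)$, and weakly in $L^2$ at each time. When tested against a divergence-free $\Phi\in C_c^\infty$, the nonlinear terms involve only $U_n\otimes U_n$, and $\mathcal J_n\Phi\to\Phi$ in $H^4$. Hence $U$ is a weak solution with Hall coefficient $\kappa$. It satisfies \eqref{EI} for $t'=0$ by lower semicontinuity.

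Along a further subsequence, the measures $\|\nabla U_n(t)\|_{L^2}^2dt$ converge vaguely on $(0,\infty)$ to a measure $\pi$ of mass at most $\E/2$. We set $F:=F(\pi)$. Lemma \ref{cover} gives all the stated bounds on $F$. When $\kappa=0$, the covering is available for every $h>0$, so the upper box dimension is at most $\frac12$.

Let $t>0$ and $t\notin F$. There is $h\in(0,t)$ such that $w(h^{-1/2})\pi([t-h,t])<c_1$. For small $\eta>0$, the same inequality holds for the compact interval $I:=[t-h-\eta,t+\eta]\subset(0,\infty)$. Thus $(t-\eta,t+\eta)$ does not meet $F$, which shows that $F$ is closed in $(0,\infty)$. Furthermore,
\[
\limsup_{n\to\infty}w_n(h^{-1/2})\int_I\|\nabla U_n\|_{L^2}^2d\tau\le w(h^{-1/2})\pi(I)<c_1 .
\]
For large $n$, \eqref{quant} therefore bounds $U_n$ in $L^\infty(t-\eta,t+\eta;H^k)$ for each $k$, uniformly in $n$. The equations give similar bounds for all time derivatives. Hence $t$ is regular for $U$, and the Arzel\`a--Ascoli theorem gives the convergence in $C^\infty_{\rm loc}((t-\eta,t+\eta)\times\R^3)$.\qed

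\section{Proof of Theorem \ref{thm4}}\label{sec6}
Let $R:=U-\bar U$ with $\|R(0)\|_{L^2}\le\delta$. We first bound $R$ in $L^2$ by the usual weak-strong argument (compare \cite{CDL,JS}), and then apply Proposition \ref{p2}.

Since $\bar U\in C^1((0,T];H^\infty)$ and $\partial_tU\in L^\infty(0,T;H^{-4})$, the function $(U,\bar U)$ is locally Lipschitz on $(0,T]$, and
\[
\frac d{dt}(U,\bar U)+2(\D\nabla U,\nabla\bar U)=-\T(U,U,\bar U)-\T(\bar U,\bar U,U)=\T(R,\bar U,R).
\]
The last equality comes from \eqref{skew}. We combine this with \eqref{EI} and the energy equality for $\bar U$. For admissible $t'>0$ and $t'\le t\le T$, we get
\[
\|R(t)\|_{L^2}^2+2\int_{t'}^t\|\nabla R\|_{L^2}^2d\tau\le\|R(t')\|_{L^2}^2+2\int_{t'}^t|\T(R,\bar U,R)|d\tau .
\]
The H\"older, Sobolev and Young inequalities give
\begin{align*}
|\T(R,\bar U,R)|&\le C\|\nabla\bar U\|_{L^3}\|R\|_{L^2}\|\nabla R\|_{L^2}+C\kappa\|\nabla\bar B\|_{L^6}\|R\|_{L^2}^{\frac12}\|\nabla R\|_{L^2}^{\frac32}\\
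&\le\|\nabla R\|_{L^2}^2+C\big(\|\nabla\bar U\|_{L^3}^2+\kappa^4\|\nabla\bar B\|_{L^6}^4\big)\|R\|_{L^2}^2 .
\end{align*}
By weak continuity and \eqref{EI}, $U(t')\to U_0$ in $L^2$ as $t'\to0$. Gronwall's lemma now yields
\[
\sup_{[0,T]}\|R\|_{L^2}\le L\delta,\qquad L:=\exp\Big(C\int_0^T\big(\|\nabla\bar U\|_{L^3}^2+\kappa^4\|\nabla\bar B\|_{L^6}^4\big)d\tau\Big).
\]

Let $A:=\sup_{[t_*/2,T]}\|\bar U\|_{H^3}$ and $N\ge1$. On $[t_*/2,T]$ we have
\[
\|\nabla S_NU\|_{L^\infty}\le C\big(A+N^{\frac52}L\delta\big),\qquad E_N^{\frac12}\le CN^{-3}A+L\delta .
\]
Therefore, with an absolute constant $C_4$,
\[
G_N+\big(w(N)E_N\big)^{\frac12}\le C_4(1+\kappa)\big(AN^{-1}+N^{\frac32}L\delta\big).
\]
We choose
\[
N:=\max\Big\{1,\ \Big(\frac2{t_*}\Big)^{\frac12},\ \frac{2C_4(1+\kappa)A}{\varepsilon_0}\Big\},\qquad\delta:=\frac{\varepsilon_0N^{-\frac32}}{2C_4(1+\kappa)L}.
\]
Then \eqref{hyp} holds on $[t_*/2,T]$, and $t_*/2+N^{-2}\le t_*$. By Proposition \ref{p2}, all times in $(t_*,T)$ are regular.

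If $\bar U\in L^\infty(0,T;H^3)$, then $A$ is bounded independently of $t_*$. Hence $Nt_*^{1/2}$ is bounded for $t_*\in(0,T)$, and $\delta\ge ct_*^{3/4}$.\qed

\end{document}
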